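\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\title{Asynchronous Collective Tree Exploration:\\ Two Direct Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In asynchronous collective tree exploration, $k$ robots visit an unknown tree with $n$ nodes and depth $D$ while an adversary decides who moves next. Cosson and Massouli\'e proved that $2n+\Ocal(k2^kD)$ moves suffice when the robots communicate only through whiteboards at the nodes, with a variant that is $\Ocal(k/\log k)$-competitive. They also proved that the competitive ratio is $\Omega(\log^2k)$, even with unrestricted communication. Each proof is a reduction to a difficult theorem on layered graph traversal. We give short proofs of both results that use neither the reductions nor those theorems. Our algorithm has three local rules and gives stronger bounds: it makes at most $2n+15k^5D$ moves, and a variant is $\Ocal(k^{4/5})$-competitive. The lower bound is one induction on a construction of Bubeck, Coester and Rabani.
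\end{abstract}

\section{Introduction}
Collective tree exploration \cite{FGKP06} asks how well $k$ robots, starting at the root of an unknown tree, can share the work of visiting it. In the asynchronous problem (ACTE), an adversary activates the robots one at a time, and the cost is the total number of moves. In its distributed version (DACTE), a robot communicates only through the whiteboard of the node where it stands. An algorithm has \emph{regret} $f(k,D)$ if it needs at most $2n+kf(k,D)$ moves on every tree with $n$ nodes and depth $D$. It is \emph{$c(k)$-competitive} if it needs at most $c(k)(n+kD)$ moves.

\paragraph{Main results.}
We reprove the two main theorems of Cosson and Massouli\'e \cite{CM25}, from first principles.

The first gives a DACTE algorithm with regret $\Ocal(2^kD)$ and a variant with ratio $\Ocal(k/\log k)$. The proof in \cite{CM25} builds a layered graph traversal instance by a distributed leader--follower protocol, and then invokes the $\Ocal(2^w)$-competitive algorithm of Coester and Tudose \cite{CT26} for width $w$. We replace both parts by three rules, analyzed in one elementary lemma and three claims. The regret drops to $\Ocal(k^4D)$ and the ratio to $\Ocal(k^{4/5})$.

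The second is the lower bound $c(k)=\Omega(\log^2k)$ for ACTE. The proof in \cite{CM25} transforms a fractional traversal algorithm by means of a time-varying potential, and then invokes the $\Omega(w^2)$ lower bound of Bubeck, Coester and Rabani \cite{BCR23}. We show that the transformation is unnecessary, and we prove in full the part of \cite{BCR23} that is needed.

\begin{table}[h]
\centering
\begin{tabular}{|c|ccc|}
\hline
Regret & Lower bound & Earlier upper bound & This paper\\
\hline
ACTE & $\Omega(\log^2(k)D)$ \cite{CM25} & $\Ocal(\log^2(k)D)$ \cite{CM26} & --\\
DACTE & $\Omega(\log^2(k)D)$ \cite{CM25} & $\Ocal(2^kD)$ \cite{CM25,CT26} & $\Ocal(k^4D)$\\
\hline
\end{tabular}
\caption{Regret bounds. The lower bounds are reproved in Section~\ref{sec:lb}.}
\end{table}

\paragraph{Conceptual takeaway.}
The factor $2^k$ in \cite{CM25} comes from sending all robots along one sequence of targets, so that the team behaves like a single deterministic searcher. Local counters are enough to spread the robots out instead. The robots act on outdated information, but they never have to agree on it: each robot pays for its detours with the progress recorded in its own map.

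\paragraph{Related works.}
Fraigniaud, Gasieniec, Kowalski and Pelc \cite{FGKP06} introduced the problem, and gave a synchronous $\Ocal(k/\log k)$-competitive whiteboard algorithm. We know of no earlier improvement of this ratio with whiteboards. With unrestricted communication, Cosson \cite{Cos24} obtained the first regret linear in $D$. Cosson and Massouli\'e improved it to $\Ocal(kD)$ \cite{CM24} and recently to $\Ocal(\log^2(k)D)$ \cite{CM26}. These three algorithms are centralized.

Our algorithm borrows several ideas. Always preferring an unexplored edge is the locally-greedy principle of \cite{Cos24}. Allocating robots by an electrical flow amounts to minimizing a quadratic potential, as in \cite{CM24}, and electrical arguments are explicit in \cite{CM26}. Proportional splitting at the nodes appears, with other weights, in \cite{DDKPU15}, and our rounding is Adams's apportionment rule \cite{BY82}. Backtracking when a branch has worsened by a fixed factor is familiar from layered graph traversal \cite{FFK98,CT26}, and keeping one threshold per ancestor recalls recursive best-first search \cite{Korf93}. The new part is the distributed rule that combines these ideas, and its analysis in Claims~\ref{cl:flow} and~\ref{cl:cost}.

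For the lower bound, the three-stage instance and the device of an escape price are due to \cite{BCR23} (see Section~3 there). We unfold their graph into a tree and shorten its last stage. Viewing robots as searchers in a layered tree is from \cite{CM24,CM25}. Our contribution is to notice that this tree is already small enough to be used directly.

\paragraph{Outline of the paper.}
Section~\ref{sec:background} gives the background and an overview, and Section~\ref{sec:results} states the model and the theorems. The algorithm is in Section~\ref{sec:algo} and the lower bound in Section~\ref{sec:lb}. These two sections are independent.

\section{Background and technical overview}\label{sec:background}

\subsection{Notation and definitions}
The tree $T$ is finite and has root $r$. A node is named by the sequence of ports leading to it from $r$. We write $C_u$ for the set of children of $u$ and $d(u,v)$ for the distance. Every node counts as its own ancestor and descendant, but not as its own sibling.

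\subsection{Background on electrical flows}
A \emph{map} is a set $K\subseteq T$. Given a map, define the \emph{conductance} of each node, from the leaves up, by
\[
g_u=1\quad\text{if }u\notin K,\qquad\qquad g_u=\frac{\sigma_u}{1+\sigma_u}\quad\text{if }u\in K,\qquad\text{where }\sigma_u=\sum_{c\in C_u}g_c .
\]
A node is \emph{live} if $g_u>0$, that is, if it has a descendant outside $K$. It is \emph{contested} if it has a live sibling. When the root is live, define \emph{voltages} $h$ and \emph{currents} $f$ by
\[
h_r=1/g_r,\qquad h_v=(1-g_u)h_u\quad(v\in C_u),\qquad f_u=g_uh_u .
\]
This describes a unit current entering through an edge above the root, when edges have unit resistance and nodes outside $K$ are grounded \cite{DS84}; $h_u$ is the voltage at the top of the edge above $u$. We use only the formulas.

We have $f_r=1$, and $h_v=h_u-f_u$ for $v\in C_u$. If $u\notin K$, then $h$ and $f$ vanish strictly below $u$. If $u\in K$, then $1-g_u=1/(1+\sigma_u)$, so
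\begin{equation}\label{eq:split}
f_v=f_u\,\frac{g_v}{\sigma_u}\qquad\text{for }v\in C_u\text{ and }u\in K\text{ live.}
\end{equation}
In all cases, currents do not increase along a downward path.

\begin{lemma}\label{lem:elec}
Let $K\subseteq K'$ be maps in which the root is live, and let primes refer to $K'$. For every node $v$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $g'_v\le g_v$ and $h_v\le h'_v$, and moreover $1\le h_r\le D+1$;
\item $(d(v,w)+1)f_w\le h_v$ for every descendant $w$ of $v$;
\item $h_vh'_v(g_v-g'_v)\le h'_r-h_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first inequality follows by induction from the leaves, and the second by induction from the root. A live node $u\in K$ has a live child $c$, and $1/g_u=1+1/\sigma_u\le1+1/g_c$. Following live children from $r$, we leave $K$ within $D$ steps. Hence $1\le 1/g_r\le D+1$.

(b) On the way from $v$ to $w$ the voltage drops by at least $f_w$ at each step, and $h_w\ge f_w$.

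(c) Call the left side $\gamma_v$. It is nonnegative, and $\gamma_r=h'_r-h_r$. It suffices to show $\gamma_v\le\gamma_u$ for $v\in C_u$. If $u\notin K$, then $\gamma_v=0$. If $u\in K$, then $g_u-g'_u=(1-g_u)(1-g'_u)(\sigma_u-\sigma'_u)$, and therefore $\gamma_u=h_vh'_v(\sigma_u-\sigma'_u)\ge\gamma_v$.
\end{proof}

\subsection{Technical overview}
\paragraph{First part: the algorithm.}
A robot's map holds the nodes that it knows to have no unexplored edge left. Robots split among the children of a node in proportion to conductance. A robot turns back when a contested branch it has entered loses a $1/k$ fraction of its conductance. We show that a robot goes down an explored edge only if that edge carries current $\Omega(1/k)$ in its own map. By Lemma~\ref{lem:elec}(b), a long retreat then means a high voltage. By Lemma~\ref{lem:elec}(c), a loss of conductance at high voltage raises $h_r$, which can rise by only $D$ in total.

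\paragraph{Second part: the lower bound.}
After $\ell$ levels of the recursion of \cite{BCR23}, every searcher travels $\Omega(\ell^2)$ times the depth. Each level at most doubles the ratio of size to depth. We can therefore afford $\ell=\lfloor\log_2k\rfloor$ levels while keeping $n\le kD+1$, and make each of the $k$ robots pay the searcher's cost.

\section{Results and extensions}\label{sec:results}

\subsection{Model and results}
We use the model of \cite{CM25}. All robots start at $r$. In each \emph{move}, the adversary activates one robot. That robot sees the edges at its node, reads and writes the whiteboard there, and crosses one edge. It neither reads nor writes at its destination until it is activated again. Memories and whiteboards are unbounded. A node is \emph{visited} once a robot has been activated at it, and an edge is \emph{explored} once a robot has crossed it. The exploration ends when every node is visited. This defines DACTE. In ACTE, the robots also share all their information at each move. We assume $k\ge2$, since depth-first search handles $k=1$.

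\begin{theorem}\label{th:ub}
There is a deterministic DACTE algorithm for $k$ robots that explores every tree with $n$ nodes and depth $D$ within $2n+15k^5D$ moves. A variant of it is $\Ocal(k^{4/5})$-competitive.
\end{theorem}
Since $k^5=\Ocal(k2^k)$ and $k^{4/5}=\Ocal(k/\log k)$, this contains the upper bounds of \cite{CM25}.

\begin{theorem}\label{th:lb}
For every ACTE algorithm for $k$ robots, there are a tree with $D\ge1$ and $n\le kD+1$, and an activation sequence, on which it makes at least $(1+\lfloor\log_2k\rfloor/25)^2\,kD$ moves.
\end{theorem}
On this tree $n+kD\le3kD$. Hence the competitive ratio of ACTE, and so of DACTE, is $\Omega(\log^2k)$, and the regret is $\Omega(\log^2(k)D)$.

\subsection{A simple extension: from regret to competitive ratio}
The second sentence of Theorem~\ref{th:ub} follows from the first by the usual division into teams, as in \cite{CM25}. Let $k'=\lceil k^{1/5}\rceil$, and form $\lceil k/k'\rceil$ teams of at most $k'$ robots. Each team runs the algorithm for $k'$ robots on its own part of the whiteboards and ignores the other teams. A smaller team behaves like a full team in which some members are never activated. No team makes more than $2n+15k'^5D$ moves before the exploration ends, so the total is at most
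\[
\lceil k/k'\rceil\,(2n+15k'^5D)=\Ocal(k^{4/5})(n+kD).
\]

\section{A distributed algorithm}\label{sec:algo}

\subsection{Description}
The whiteboard at $u$ holds a map, the list of explored edges from $u$ to its children, and a counter $x_c$ for each $c\in C_u$. The \emph{path} of a robot is the set of ancestors of its position, excluding the root. A robot holds a map, and a number $b_v>0$ for each node $v$ on its path. Maps start empty and counters start at zero. Each node of a map is stored with its list of children, and a robot remembers the edges it has seen, so it can compute the conductances below.

A node $v$ on a robot's path is \emph{expired} if, in that robot's map,
\[
g_v=0,\qquad\text{or}\qquad v\text{ is contested and }g_v<(1-1/k)\,b_v .
\]
A robot activated at $u$ begins with some bookkeeping. If it has just come up from a child $c$, it decrements $x_c$. It then forms the union of its own map and the whiteboard's map, adding $u$ if at most one edge from $u$ to a child is unexplored. It stores the result in both places. Finally it applies the first of these rules that fits.
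\begin{enumerate}[label=R\arabic*.,itemsep=0pt]
\item If some edge to a child $v$ is unexplored, set $b_v=\infty$ and go to $v$.
\item If some node on the path is expired, go to the parent of $u$.
\item Choose a live child $v$ minimizing $x_v/g_v$, set $b_v=g_v$, and go to $v$.
\end{enumerate}
In R1 and R3, the robot marks the edge as explored and increments $x_v$ before leaving. Thus $x_v$ counts the robots that have gone from $u$ to $v$ and have not been activated at $u$ since.

\subsection{Analysis}
We consider only moves after which some node is still unvisited; this omits just the final move. The \emph{map of a move} and its \emph{counters} are those read after the bookkeeping and before the increment. The map of each robot, and that of each whiteboard, only grows.

Maps contain only visited nodes, so the root is live in all of them. When R2 or R3 is applied at $u$, the node $u$ belongs to the map. When R3 is reached, $u$ is also live, being the root or unexpired. So $u$ has a live child, and the algorithm is well defined.

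\begin{claim}\label{cl:occupied}
In a move at $u$, if the edge to a child $v$ is already explored and $x_v=0$, then $g_v=0$.
\end{claim}
\begin{proof}
We use induction on $v$, from the leaves up. Some robot has gone down to $v$, and every robot that did so has since been activated at $u$. Consider the most recent move made at $v$. It went up, and all its counters were zero, since otherwise some robot would have had to be activated at $v$ later. So it used R2: all edges from $v$ to its children were explored, and $v$ was in its map. By induction, no child of $v$ is live in that map, so $g_v=0$ there. The robot that made this move has since brought its map to $u$.
\end{proof}

\begin{claim}\label{cl:flow}
Suppose a robot goes to $w$ by R3. In the map of this move, $f_w\ge1/(ek)$, and at most $k$ ancestors of $w$ are contested.
\end{claim}
\begin{proof}
Call the robot $A$, the move $t$ and its map $K$. Let $r=v_0,v_1,\dots,v_m=w$ be the ancestors of $w$, and let $s_i\le t$ be the last move in which $A$ went down to $v_i$. None of $v_1,\dots,v_m$ is expired for $A$ in $K$.

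\emph{Going back in time.} We find moves $t_1<\dots<t_m=t$ such that $t_i\ge s_i$ and $t_i$ is an R3 move of some robot from $v_{i-1}$ to $v_i$. Write $K_i$ for the map of $t_i$, $y_i$ for its counter $x_{v_i}$, and $z_i$ for the sum of its counters. We will ensure that
\begin{equation}\label{eq:chain}
K_1\subseteq\dots\subseteq K_m=K,\qquad k>z_1\ge y_1\ge z_2\ge y_2\ge\dots\ge z_m\ge y_m\ge1 .
\end{equation}
The inequalities $k>z_i\ge y_i\ge1$ hold for any R3 move, by Claim~\ref{cl:occupied} and because the moving robot is not counted.

Suppose $t_i$ has been chosen and $i\ge2$. Consider the robot making move $t_i$ together with the $z_i$ robots counted in that move. All of them are in the subtree of $v_{i-1}$, and $A$ is one of them because $s_i\le t_i\le t$. Let $t_{i-1}$ be the last move before $t_i$ in which one of them went down to $v_{i-1}$. Then $t_{i-1}\ge s_{i-1}$. At move $t_{i-1}$ the other $z_i$ robots were already in that subtree, so $y_{i-1}\ge z_i\ge1$. In particular the edge was already explored, and the move used R3. The robot that made it is activated at $v_{i-1}$ no later than $t_i$, so $K_{i-1}\subseteq K_i$. This proves \eqref{eq:chain}.

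\emph{Multiplying the shares.} Fix $i$, and put $u=v_{i-1}$ and $v=v_i$. By the choice made in R3 at move $t_i$, every $c\in C_u$ satisfies $g_c\le x_c\,g_v/y_i$ in that move. Summing over $c$ gives
\[
g_v(K_i)/\sigma_u(K_i)\ge y_i/z_i .
\]
If $v$ is not contested in $K$, then $g_v(K)/\sigma_u(K)=1\ge y_i/z_i$.

Suppose that $v$ is contested in $K$. Then it is contested in $K_i$, so $z_i>y_i$ by Claim~\ref{cl:occupied}. Robot $A$ set $b_v$ at move $s_i\le t_i$, and the map at $u$ only grows, so $b_v\ge g_v(K_i)$. Since $v$ is not expired and $\sigma_u(K)\le\sigma_u(K_i)$,
\[
\frac{g_v(K)}{\sigma_u(K)}\ge\Bigl(1-\frac1k\Bigr)\frac{g_v(K_i)}{\sigma_u(K_i)}\ge\Bigl(1-\frac1k\Bigr)\frac{y_i}{z_i}.
\]
Each contested $v_i$ makes the inequality $z_i\ge y_i$ in \eqref{eq:chain} strict, so there are fewer than $k$ of them. Every $v_{i-1}$ is live and lies in $K_i\subseteq K$. Hence \eqref{eq:split} and \eqref{eq:chain} give
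\[
f_w\ge\Bigl(1-\frac1k\Bigr)^{k-1}\prod_{i=1}^m\frac{y_i}{z_i}\ge\frac1e\cdot\frac{y_m}{z_1}\ge\frac1{ek}.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:cost}
Each robot makes at most $(1+e^2k^4)D$ moves by R3.
\end{claim}
\begin{proof}
Fix a robot and a finite part of the execution. We write $g(t),h(t),f(t)$ for the values in the map of its move $t$. A \emph{stay} at $v$ lasts from a move down to $v$ until the next move up from $v$, if there is one. All but at most $D$ of the robot's R3 moves are later undone, by an R2 move along the same edge. When this happens, charge the R3 move to the current stay at the \emph{highest} expired node $v$.

At that moment $v$ is contested. Otherwise $v$ and all its siblings would have conductance zero. The parent $u$ of $v$ is in the map, because the charged move had positive current by Claim~\ref{cl:flow}. So $g_u=0$. Then $u$ is not the root, and it is expired and higher than $v$, a contradiction.

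\emph{The charges to one stay.} Consider a stay at $v$ that begins at move $s$ and receives $N\ge1$ charges, the last at move $t$. By monotonicity, $v$ is contested throughout $[s,t]$. So once $v$ expires, it remains expired until $t$, and the robot makes no R3 move in that period. This has two consequences.

First, the $N$ charged moves lead to distinct descendants of $v$, all on the robot's path at the time of the first charge. Let $w$ be the deepest, reached at move $\tau\le t$. By Lemma~\ref{lem:elec}(a,b) and Claim~\ref{cl:flow},
\[
N\le d(v,w)+1\le h_v(\tau)/f_w(\tau)\le ek\,h_v(t).
\]
Second, move $s$ used R3. Otherwise $b_v=\infty$, so $v$ would be expired from the start and there would be nothing to charge. Hence $b_v=g_v(s)$, and expiry gives $g_v(s)-g_v(t)\ge g_v(s)/k$. By Lemma~\ref{lem:elec}(c) and Claim~\ref{cl:flow},
\[
h_r(t)-h_r(s)\ge h_v(s)h_v(t)\,\frac{g_v(s)}k=\frac{f_v(s)h_v(t)}k\ge\frac{h_v(t)}{ek^2}.
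\]
Together, these give $N\le e^2k^3\,(h_r(t)-h_r(s))$.

\emph{Summing over stays.} No move of the robot lies in more than $k$ of these intervals $[s,t]$. Indeed, stays that share a move are nested and are at distinct nodes. The innermost begins with an R3 move, at which all these nodes are contested, so Claim~\ref{cl:flow} applies. By Lemma~\ref{lem:elec}(a), $h_r$ is nondecreasing and rises by at most $D$ in total. There are therefore at most $e^2k^3\cdot kD$ charges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ub}]
There are at most $n-1$ moves by R1, and at most $k(1+e^2k^4)D$ by R3. Each R2 move undoes one of these. Adding the final move, the exploration ends within $2(n-1)+2k(1+e^2k^4)D+1\le2n+15k^5D$ moves.
\end{proof}

\section{A direct lower bound}\label{sec:lb}

\subsection{ACTE and tree traversal}
A \emph{layered tree} is a tree with a sequence of \emph{layers} $\Lcal_0=\{r\},\Lcal_1,\dots,\Lcal_q$, each a set of pairwise incomparable nodes, such that:
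\begin{itemize}[itemsep=0pt]
\item each node of $\Lcal_j$ has an ancestor in $\Lcal_{j-1}$, for $j\ge1$;
\item each node of the tree has a descendant in some layer;
\item $\Lcal_q$ consists of a single node of maximum depth, called the \emph{tip}.
\end{itemize}
A \emph{searcher} is a deterministic rule that starts at $r$ and is shown the layers one at a time. On seeing $\Lcal_j$, it either moves to a node of $\Lcal_j$ and pays the distance, or \emph{escapes}: it pays a fixed price and nothing afterwards. Escaping serves only to make the induction work.

\begin{proposition}\label{prop:hard}
Let $\rho_\ell=(1+\ell/25)^2$. For every integer $\ell\ge0$ there are an integer $D_\ell\ge1$ and a random layered tree $I_\ell$, taking finitely many values, with depth $D_\ell$ and at most $2^\ell D_\ell$ edges, such that every searcher with escape price $2\rho_\ell D_\ell$ pays at least $\rho_\ell D_\ell$ in expectation.
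\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Run the algorithm on the tree of $I_\ell$ with $\ell=\lfloor\log_2k\rfloor$, so that $n\le kD_\ell+1$. In phase $j=1,\dots,q$, the adversary repeatedly activates the lowest-numbered robot that is not on $\Lcal_j$, until all robots are on $\Lcal_j$.

No node of $\Lcal_{j-1}$ lies strictly below $\Lcal_j$, and robots are stopped when they reach $\Lcal_j$. So in phase $j$, robots are activated only at nodes $u$ with no ancestor in $\Lcal_j$. In particular the tip is not visited in any phase. We may thus assume that all phases end, as otherwise the algorithm never finishes.

The children of such a node $u$ are determined by $\Lcal_1,\dots,\Lcal_j$. Indeed, each child has a descendant in some layer. If that layer comes after $\Lcal_j$, the ancestor in $\Lcal_j$ of this descendant is not an ancestor of $u$, so it is also a descendant of the child.

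The execution up to the end of phase $j$ therefore depends only on $\Lcal_1,\dots,\Lcal_j$. The positions of any one robot at the ends of the phases then define a searcher that never escapes, and the robot makes at least as many moves as this searcher pays. By Proposition~\ref{prop:hard}, the team makes at least $k\rho_\ell D_\ell$ moves in expectation, and hence on some outcome of $I_\ell$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:hard}}
Let $I_0$ be a single edge, with $D_0=1$. Given $I_\ell$, put $m=\lceil\rho_\ell\rceil$ and $V=\rho_\ell D_\ell$.

\paragraph{Construction.}
We grow a left and a right side from the root, in rounds. Each side has an \emph{end}, initially the root. In each round we draw an independent sample of $I_\ell$, attach a copy of it at the end of one or both sides, and show the layers $\Lcal_1,\Lcal_2,\dots$ of the sample in those copies. The tip of a copy becomes the new end of its side. Copies keep the ports of the sample, except that at the common root, port $p$ becomes $2p$ on the left and $2p+1$ on the right.
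\begin{enumerate}[label=\emph{Stage \arabic*.},leftmargin=*,itemsep=2pt]
\item For $m$ rounds, extend both sides with the same sample, showing the two copies of each layer together.
\item For $m$ rounds, extend one side, chosen by a fresh fair coin. The end of the other side is added to every layer of the round. Let $X$ be the number of times the left side is chosen.
\item Abandon the longer side (the left one in a tie), which appears in no further layer. Extend the other side for $\max(X,m-X)$ rounds.
\end{enumerate}
The surviving side is a chain of exactly $2m$ copies, and the abandoned side a chain of at most $2m$. We obtain a layered tree $I_{\ell+1}$ of depth $D_{\ell+1}=2mD_\ell$, with at most $4m\,2^\ell D_\ell=2^{\ell+1}D_{\ell+1}$ edges.

\paragraph{The cost of a round.}
Fix a searcher for $I_{\ell+1}$. There are at most $3m$ rounds, and the escape price satisfies
\[
2\rho_{\ell+1}D_{\ell+1}\ge4mV\ge2V+(3m-1)V .
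\]
So we only lower the cost if we bill an escape as $2V$ in the round where it occurs and $V$ in each later round. Condition on all earlier rounds. We claim that the expected bill of a round is at least $V$ in Stages 1 and 3, and at least $V/2$ in Stage 2.

This is clear if the searcher has already escaped. Otherwise it starts the round at the end of a side. In each case below we extract a searcher for the new sample, with escape price $2V$, which pays at least $V$ in expectation by induction.
\begin{itemize}[itemsep=2pt]
\item In Stage 1, identify the two new copies. This does not increase any distance.
\item In Stage 2, the coin selects the searcher's side with probability $1/2$. In that case, regard a move to the end of the other side as an escape. Such a move passes through $r$, so it costs at least $2mD_\ell\ge2V$.
\item In Stage 3, the searcher starts at the root of the new copy, or else must pass through that root to enter the copy.
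\end{itemize}

\paragraph{Summing over rounds.}
The number of rounds in Stage 3 is determined by Stage 2, and equals $m/2+|S|/2$, where $S=2X-m$ is a sum of $m$ independent signs. We have $\E S^2=m$ and $\E S^4\le3m^2$. H\"older's inequality $\E S^2\le(\E|S|)^{2/3}(\E S^4)^{1/3}$ then gives $\E|S|\ge\sqrt{m/3}$. The expected cost is therefore at least
\[
V\Bigl(m+\frac m2+\frac m2+\sqrt{\frac m{12}}\Bigr)
=D_{\ell+1}\Bigl(\rho_\ell+\frac{\rho_\ell}{\sqrt{48m}}\Bigr)
\ge D_{\ell+1}\Bigl(\rho_\ell+\frac{\sqrt{\rho_\ell}}{10}\Bigr)
\ge\rho_{\ell+1}D_{\ell+1}.
\]
Here we used $m\le2\rho_\ell$, and $\rho_{\ell+1}=\rho_\ell+\frac2{25}\sqrt{\rho_\ell}+\frac1{625}$ with $\rho_\ell\ge1$. \qed

\section{Conclusion}
Both theorems of \cite{CM25} have elementary proofs, and the regret of distributed exploration is polynomial in $k$. We have not tried to optimize the exponent. Cosson and Massouli\'e conjectured an exponential gap between distributed and centralized exploration. Our bound does not settle this, because the centralized regret is now known to be $\Theta(\log^2(k)D)$ \cite{CM26}. The remaining question is whether whiteboards also allow a regret that is polylogarithmic in $k$.

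\end{document}
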